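# Selective Randomization Inference for Bounded Null Hypotheses

Claude

*Autonomous unpublished manuscript*

## Abstract

The selective randomization test of Freidling, Zhao and Gao (2024) controls the type-I error conditionally on the interim decisions of an adaptive experiment, provided that the null hypothesis specifies every treatment effect under test. We extend this guarantee to the hypothesis that the individual effects are only bounded above. If the selection region is a sublattice and the interim statistics are sums of bounded scores, an explicit additive correction makes the original p-value valid in finite samples. The correction has the optimal order, which is $n^{-1/2}$ in regular cases. No outcome model and no lower bound on the true selection probability are needed. We obtain monotone p-values and selective confidence intervals for the largest individual effect. For binary outcomes the correction can be dropped. Asymptotic versions cover rank statistics, studentized statistics and group sequential designs. Neither the lattice condition nor the boundedness of the scores can be removed.

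## 1 Introduction

Since the dispute between Fisher and Neyman in 1935, randomization tests have been criticized for the narrowness of their null hypothesis. Rejecting "no effect on anyone" seems to leave open that a treatment harms some patients and helps none. For experiments with a fixed design, Caughey et al. (2023) answered this objection: the usual one-sided tests are also valid for the *bounded* null hypothesis that nobody benefits.

Their argument breaks down after selection. Making the effects more harmful lowers the test statistic, but it also changes which assignments pass the interim analysis. Freidling, Zhao and Gao (2024), henceforth FZG, observe that their selective p-value is not even monotone in a constant effect, and they list hypotheses beyond the sharp null as a direction for further work.

### 1.1 Overview of the Results

**Example 1.** A two-stage enrichment trial computes first-stage effect estimates $U_1$ and $U_2$ in two subgroups. It continues with one subgroup, the other, or both, according to which of three intervals contains $U_1-U_2$. We wish to show that the treatment benefits somebody in the selected population.

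Let $P_{\rm sel}(\delta)$ be the selective randomization p-value for the hypothesis that the vector of individual effects equals $\delta$. Propositions 1 and 2 of FZG establish its validity and computability under that hypothesis. To test whether all effects are at most $\tau$, we must control $P_{\rm sel}(\delta)$ for all $\delta\le\tau$. Our main result is the deterministic inequality

$$
\sup_{\delta\le\tau}P_{\rm sel}(\delta)\;\le\;P_{\rm sel}(\tau)+\frac{14\,r}{\pi(\tau)}\sum_j\frac{b_j}{\sigma_j(\tau)} .
$$

Here $b_j$ bounds the influence of one unit on the $j$-th interim statistic, $\sigma_j(\tau)$ is its standard deviation, and $\pi(\tau)$ is the selection probability. The last two are computed under the *single* sharp hypothesis $\delta=\tau$. The constant $r$ equals one in Example 1.

The difficulty is that under many vectors $\delta\le\tau$ the observed selection has exponentially small probability. A normal approximation with additive error says nothing about the corresponding conditional distributions.

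### 1.2 Related Work

Selective randomization tests apply the conditional approach of Fithian, Sun and Taylor (2017) to the treatment assignment. Gao (2025) extends them to continuous biomarkers and Yanagi (2026) to pretests for interference, both under sharp or partially sharp hypotheses. Liu, Shaikh and Zhong (2026) and Chen (2026) treat bounded nulls in further designs, without conditioning on an outcome-dependent selection. Chen and Andrews (2023) develop conditional inference for adaptive experiments in a Gaussian model and asymptotically under independent sampling.

Zhao, Small and Su (2019) and Sood (2024) show that a monotone likelihood ratio justifies calibrating a selective test at the boundary of a composite null. We use this idea. In a finite population the likelihood ratio need not be monotone, and the two distributions may have different supports. Our main technical step shows that the ordering nevertheless holds after a small perturbation of the *boundary* distribution. Perry and Witten (2026) handle composite nulls differently, by selecting on randomized p-values. We leave the interim decision rule as it is.

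### 1.3 Organization of the Article

Section 2 fixes the setting. Section 3 states the positive results, and Section 4 shows in what sense they are best possible. Section 5 discusses their limits. The Supplementary Material gives complete proofs.

## 2 Adaptive Multi-stage Experiments

### 2.1 Experimental Set-up and Notation

In stage $k$, the units $R_k$ are recruited and receive treatments $Z_k$, after which a selection statistic $S_k$ is computed. Let $W=(R,X_R,Y_R(\cdot))$ collect the recruited units, their covariates and their potential outcomes. We keep the three assumptions of FZG.

- **(A1)** The product $q$ of the stagewise assignment probabilities is known.
- **(A2)** Given the data observed before its assignment, $Z_k$ is independent of the potential outcomes of the units recruited so far.
- **(A3)** The stage-$k$ part of $W$ is independent of earlier treatments, given the earlier parts of $W$ and $S_{k-1}$.

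The selected hypothesis compares two treatments, labelled 0 and 1. Let $I\subseteq R$ contain the units that it covers and that received one of the two. A statistic $G(Z,R,X_R)$ records $I$ and the treatments outside $I$. It may also record arm sizes. Proposition 2 of FZG states that

$$
\mathbb P(Z=z\mid W,S=s,G=g)\;\propto\;q\big(z\mid R,X_R,Y_R(z)\big)\,\mathbf 1\{S(z)=s,\,G(z)=g\}.\tag{1}
$$

For $\delta\in\mathbb R^I$, impute $Y_i^\delta(z)=Y_i+\delta_i(z_i-Z_i)$ for $i\in I$. Then $P_{\rm sel}(\delta)$ is the probability under (1), with these outcomes, that the test statistic $T$ is at least its observed value $T_{\rm obs}$. We test

$$
\mathrm H_{\le\tau}:\quad Y_i(1)-Y_i(0)\le\tau_i\quad\text{for all }i\in I .
$$

A scalar $\tau$ stands for a constant vector.

### 2.2 Assumptions

**(B1)** The set $I$ splits into blocks $B_1,\dots,B_d$ such that, for all potential outcomes on $I$, the right-hand side of (1) is proportional to
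$$Q(z)\,\mathbf 1\{U(z)\in A\}.$$
Under the assignment distribution $Q$ the blocks are independent. The statistic $U_j$ is a function of the treatments and observed outcomes in $B_j$, the set $A\subseteq\mathbb R^d$ is Borel, and $T$ is a coordinatewise nondecreasing Borel function of $U$. The blocks, $Q$, $A$ and these functions are determined by $R,X_R,s,g$ and the outcomes outside $I$.

Typically a block is one subgroup in one stage, and the assignment probabilities adapt through $S$. A block is *hold-out* if membership in $A$ does not depend on its coordinate, and *adaptive* otherwise.

Write $U^\delta$ for the value of $U$ at $Z^*\sim Q$ with outcomes $Y^\delta(Z^*)$. Then

$$
P_{\rm sel}(\delta)=Q\big(T(U^\delta)\ge T_{\rm obs}\mid U^\delta\in A\big).\tag{2}
$$

The conditioning event always contains the observed assignment.

**(B2)** The region $A$ is a *sublattice*: it contains the coordinatewise maximum $u\vee u'$ and minimum $u\wedge u'$ of any two of its points. Every axis-parallel line meets $A$ in at most $r$ intervals.

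With one adaptive block, every region is a sublattice. In general, (B2) holds with $r=1$ for any intersection of interval constraints on single coordinates and constraints $u_j\le f(u_k)$ with $f$ nondecreasing. This covers Example 1 and selection of the best subgroup.

**(B3)** Each adaptive block consists of independently randomized strata. Each stratum is completely randomized or is a single unit assigned by a possibly biased coin. Up to an additive constant,
$$
U_j=\sum_{i\in B_j}\big\{z_i\psi_{i1}(y_i)-(1-z_i)\psi_{i0}(y_i)\big\},
$$
where the scores are nonnegative and nondecreasing, and $\sup\psi_{i1}+\sup\psi_{i0}\le b_j$. Hold-out blocks may have any design, and any statistic that is nondecreasing in treated outcomes and nonincreasing in control outcomes.

Assumption (B3) concerns the scores, which the experimenter chooses. With winsorized means, for instance, the outcomes are unrestricted. It implies $U^\delta\le U^\tau$ whenever $\delta\le\tau$.

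## 3 Selective Inference for Bounded Nulls

### 3.1 Hypothesis Testing

Maximizing over nuisance parameters in the standard way gives
$$P_{\rm bd}(\tau):=\sup_{\delta\le\tau}P_{\rm sel}(\delta).$$

**Proposition 1.** Assume (A1)–(A3). Given $(W,S,G)$, with probability at least $1-\alpha$ we have $P_{\rm bd}(\tau)>\alpha$ simultaneously for all true hypotheses $\mathrm H_{\le\tau}$.

Conversely, suppose a test rejects for large $T$, with a critical value that does not depend on the treatments or outcomes in $I$. If it has level $\alpha$ under (1) throughout $\mathrm H_{\le\tau}$, it rejects only when $P_{\rm bd}(\tau)\le\alpha$.

*Proof.* For the true effect vector $\delta^\circ$, the value $P_{\rm sel}(\delta^\circ)$ is the upper tail probability of $T$ under its true conditional law. It exceeds $\alpha$ with probability at least $1-\alpha$, and it is at most $P_{\rm bd}(\tau)$ for all $\tau\ge\delta^\circ$.

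If the test rejects the observed data, then for each $\delta\le\tau$ its rejection probability under the outcomes $Y^\delta$ is at least $P_{\rm sel}(\delta)$ and at most $\alpha$. ∎

Thus $P_{\rm bd}$ is the right target. However, it is a supremum over $|I|$ parameters, and it might be too large to be useful.

### 3.2 Computability

Define
$$
\pi(\tau)=Q(U^\tau\in A),\qquad \kappa_j(\tau)=\frac{b_j}{\operatorname{Var}_Q(U_j^\tau)^{1/2}},\qquad \varepsilon(\tau)=\frac{14\,r}{\pi(\tau)}\sum_{j\text{ adaptive}}\kappa_j(\tau),
$$
with $\kappa_j=\infty$ if the variance is zero.

**Theorem 1.** Under (A1)–(A3) and (B1)–(B3), for every dataset and every $\tau\in\mathbb R^I$,
$$
P_{\rm sel}(\tau)\;\le\;P_{\rm bd}(\tau)\;\le\;P_{\rm sel}(\tau)+\varepsilon(\tau).\tag{3}
$$
Consequently, under $\mathrm H_{\le\tau}$,
$$
\mathbb P\big(P_{\rm sel}(\tau)+\varepsilon(\tau)\le\alpha\mid W,S,G\big)\le\alpha\qquad\text{for all }\alpha\in[0,1].
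$$

*Proof sketch.* We write the law of $U_j^\delta$ as $h_j\,d\nu_j$, where $h_j$ is nonincreasing. Stein's method shows that $\nu_j$ can be chosen within $14\kappa_j$ of the law of $U^\tau_j$ on every interval. On a sublattice, the FKG inequality shows that deleting the factors $h_j$ can only increase (2). We replace $\nu_j$ by the law of $U_j^\tau$ only after this deletion, so the error is divided by $\pi(\tau)$ and never by $\pi(\delta)$. See Sections S1 and S2. ∎

The correction requires only the calculation under $\delta=\tau$. In particular, $\pi(\tau)$ is the acceptance probability of a rejection sampler with proposals from $Q$.

For example, take a difference in means of outcomes in $[0,1]$, with arm sizes $n_1,n_0$ and overall sample standard deviation $\hat s$. Then $\kappa_j(0)=(1/n_1+1/n_0)^{1/2}/\hat s$. With arm sizes of order $n$, and $\hat s$ and $\pi(0)$ bounded away from zero, enlarging the null hypothesis costs $O(n^{-1/2})$ in the p-value.

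### 3.3 Confidence Intervals

Inequality (3) limits the non-monotonicity found by FZG. To the left of any $\tau$, the p-value curve exceeds its value at $\tau$ by at most $\varepsilon(\tau)$. It also gives confidence intervals without a homogeneous effect.

**Corollary 1.** In the setting of Theorem 1, define for scalar $\tau$
$$
\tilde P(\tau)=\inf_{\tau'\ge\tau}\{P_{\rm sel}(\tau')+\varepsilon(\tau')\},\qquad \underline\tau=\sup\{\tau:\tilde P(\tau)\le\alpha\}.
$$
Then $\tilde P$ is nondecreasing, $\tilde P(\tau)$ is selectively valid for $\mathrm H_{\le\tau}$, and
$$
\mathbb P\Big(\max_{i\in I}\{Y_i(1)-Y_i(0)\}\ge\underline\tau\;\Big|\;W,S,G\Big)\ge1-\alpha .
$$

*Proof.* Since $P_{\rm bd}$ is nondecreasing, (3) gives $\tilde P\ge P_{\rm bd}$. If $\underline\tau$ exceeds the largest effect, some true hypothesis is rejected. Apply Proposition 1. ∎

One may therefore report the *largest* rejected value and ignore the irregular left tail of the curve.

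### 3.4 Binary Outcomes

For binary outcomes, the uncorrected test is exactly valid. Let $N_j=\sum_{i\in B_j}z_iy_i$ count the treated successes in block $j$.

**Theorem 2.** Assume (A1)–(A3), let the outcomes lie in $\{0,1\}$, and let $Q$ be independent complete randomization within blocks. Suppose that, for each fixed vector $y$ of observed outcomes, the right-hand side of (1) equals $Q(z)\,w_y(N)$, where
$$
w_y(u\vee u')\,w_y(u\wedge u')\ge w_y(u)\,w_y(u').\tag{4}
$$
Suppose also that $T$ is a nondecreasing function of $N$ for each $y$. Then, under $\mathrm H_{\le0}$,
$$\mathbb P(P_{\rm sel}(0)\le\alpha\mid W,S,G)\le\alpha .$$

Condition (4) is automatic when $w_y$ depends on one coordinate. Selection and later assignment probabilities may then be *arbitrary* functions of that block's $2\times2$ table. This includes selecting an age group by its relative risk, as in the SPRINT illustration of FZG, when the arm sizes in that group are held fixed in each stage.

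### 3.5 Nonlinear Statistics and Group Sequential Designs

Consider a sequence of datasets and vectors $\tau$, indexed by $n$, that satisfies (B1) with $d$ fixed. Let every block be completely randomized with both arm sizes of order $n$. We replace (B3) by two conditions on each block.

- **(C1)** $U_j^\tau$ converges in law to a nondegenerate normal distribution.
- **(C2)** For every sequence $\delta\le\tau$:
  - exchanging two treatments changes $U_j^\delta$ by $O(n^{-1/2})$, uniformly;
  - $U_j^\delta$ is an affine function of $Z^*$ with slopes uniformly $O(n^{-1/2})$, plus $o_Q(1)$;
  - $Q(U_j^\delta\le U_j^\tau)\to1$.

Condition (C2) holds for the Wilcoxon statistic with arbitrary outcomes. It also holds for a studentized difference of winsorized means, with a positive constant added to the variance estimate. Section S4 verifies both claims.

**Theorem 3.** Under (C1) and (C2), $P_{\rm bd}(\tau)-P_{\rm sel}(\tau)\to0$ in each of the following cases.

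(a) Assumption (B2) holds with $r$ fixed, and $\liminf\pi(\tau)>0$.

(b) We have $T=U_1+\dots+U_d$ and $A=\{u:u_1+\dots+u_k\in J_k,\ k\le d\}$, for fixed, possibly unbounded intervals $J_k$ of positive length.

Case (b) describes continuation and stopping boundaries for cumulative statistics. Such a region is generally not a sublattice, and the proof uses the particular form of $T$.

## 4 Sharpness

One might hope that $P_{\rm sel}(0)$ is valid under $\mathrm H_{\le0}$ with no correction and no further conditions. This fails in three separate ways.

**Theorem 4.**

(a) *The correction has the optimal order.* For arbitrarily large $n$ there are experiments satisfying (B1)–(B3) with $d=r=1$, and datasets, for which
$$P_{\rm bd}(0)-P_{\rm sel}(0)\ge\frac{\kappa_1(0)}{12\,\pi(0)} .$$
In these examples $\kappa_1(0)\asymp n^{-1/2}$, and $\pi(0)$ can have any order between $n^{-1/2}$ and 1. The uncorrected test is invalid under $\mathrm H_{\le0}$.

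(b) *The lattice condition is necessary among convex regions.* Let $A$ be closed and convex with nonempty interior, but not a sublattice, and let $\alpha,\eta\in(0,1)$. There are experiments satisfying (B1), (B3) and $\mathrm H_{\le0}$, with $\kappa_j(0)=O(n^{-1/2})$ and $\pi(0)$ bounded away from zero, such that
$$\liminf_{n\to\infty}\ \mathbb P(P_{\rm sel}(0)\le\alpha\mid W,\,U\in A)\ge1-\eta .$$

(c) *Unbounded scores leave only data splitting.* Let a completely randomized first stage be followed by a fixed second stage exactly when the treated-minus-control difference in means of $\psi(Y_i)$ reaches a threshold. Suppose $\psi:\mathbb R\to\mathbb R$ is nondecreasing and unbounded. Then every test that has level $\alpha$ given continuation, throughout $\mathrm H_{\le0}$, also has level $\alpha$ given the entire first stage.

Thus, for a closed convex region with nonempty interior, the uncorrected test is asymptotically valid for all the statistics considered here if and only if the region is a sublattice.

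## 5 Discussion and Outlook

For common selection rules, rejection by the selective randomization test, with at most a vanishing correction, shows that some selected participant benefits. Inverting the test bounds the largest individual effect.

Three limits remain. First, the constant 14 is not optimized, and the correction will exceed conventional significance levels in trials of ordinary size. Second, Theorem 3 gives no rate. Third, the bounded null concerns every unit, and we make no claim about Neyman's hypothesis of a zero average effect.

For design, Theorem 4 suggests basing interim decisions on winsorized or rank statistics, compared with thresholds or with each other.

# Supplementary Material

Write $\gamma$, $\Phi$ and $\phi$ for the standard normal law, distribution function and density. For laws on $\mathbb R$, let $\|\nu-\nu'\|=\sup_J|\nu(J)-\nu'(J)|$, where $J$ ranges over intervals. We use three known results.

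**FKG inequality** (Karlin and Rinott, 1980). Let $\nu$ be a product probability measure on $\mathbb R^d$, and let $w\ge0$ satisfy (4) with $0<\int w\,d\nu<\infty$. Under the law proportional to $w\,d\nu$, a bounded nondecreasing function and a bounded nonincreasing function have nonpositive covariance.

**Zero biasing** (Goldstein and Reinert, 1997). Let $V$ have mean $m$ and variance $\sigma^2>0$. A *zero-bias version* $V^*$ satisfies
$$\mathbb E[(V-m)f(V)]=\sigma^2\,\mathbb Ef'(V^*)$$
for all Lipschitz $f$. Its density is $u\mapsto\mathbb E[(V-m)\mathbf 1\{V>u\}]/\sigma^2$. For a sum of independent variables, it is obtained by replacing one summand, chosen with probability proportional to its variance, by its zero-bias version. If $|V^*-V|\le b$, the Kolmogorov distance to $N(m,\sigma^2)$ is at most $2.03\,b/\sigma$ (Chen, Goldstein and Shao, 2011, Theorem 5.1). Hence
$$
\|\mathcal L(V)-N(m,\sigma^2)\|\le4.06\,b/\sigma.\tag{S1}
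$$

**Logarithmic Sobolev inequality** (Lee and Yau, 1998). Let $Z$ be completely randomized on $n$ units, with the treated fraction bounded away from 0 and 1. Obtain $Z'$ by exchanging a uniformly chosen pair of coordinates. Then
$$\operatorname{Ent}(f^2)\le Cn\,\mathbb E\{f(Z')-f(Z)\}^2,$$
where $\operatorname{Ent}(g)=\mathbb E[g\log(g/\mathbb Eg)]$ and $C$ depends only on the bound for the treated fraction.

## S1 An Approximate Likelihood Ratio Order

### Pooling

Let $\mu$ be a finitely supported law. The following is the pooling construction of isotonic regression (Barlow et al., 1972).

Put $a_0=-\infty$. While $\mu(a_{k-1},\infty)>0$, choose an atom $a_k>a_{k-1}$ that maximizes $\mu(a_{k-1},u]/\gamma(a_{k-1},u]$ over $u>a_{k-1}$. Call the maximum $\rho_k$. The process stops at the largest atom $a_N$. By construction,
$$
\mu(a_{k-1},u]\le\rho_k\,\gamma(a_{k-1},u]\quad\text{for all }u>a_{k-1},\text{ with equality at }u=a_k.\tag{S2}
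$$
Taking $u=a_{k+1}$ gives $\rho_{k+1}\le\rho_k$. Define the probability measure
$$
\nu=\sum_{k=1}^N\rho_k^{-1}\mu|_{(a_{k-1},a_k]}+\gamma|_{(a_N,\infty)} .
$$
Then $d\mu=h\,d\nu$, where $h$ equals $\rho_k$ on the $k$-th *cell* $(a_{k-1},a_k]$ and zero beyond $a_N$. In particular, $h$ is bounded and nonincreasing.

By (S2), the function $D(t)=\Phi(t)-\nu(-\infty,t]$ is nonnegative. It vanishes at cell endpoints and beyond $a_N$. Therefore $\|\nu-\gamma\|\le\sup D$.

**Lemma S1.** Let $0<\kappa\le1/10$. Let $V\sim\mu$ have mean $-\Delta\le0$ and variance $\sigma^2$, with $|\sigma^2-1|\le2\kappa\Delta$. If $\sigma>0$, suppose it has a zero-bias version with $|V^*-V|\le\kappa$. Then $\|\nu-\gamma\|\le9.6\,\kappa$.

The bound does not depend on $\Delta$.

*Proof.* Put $M=1/(2\kappa)$. Since $M-3\kappa\ge0.47/\kappa$, Mills' inequality gives
$$\Phi(-M+3\kappa)\le1.2\kappa.\tag{S3}$$
If $\sigma=0$, then $\Delta\ge M$ and $D\le\Phi(-M)$, which suffices. So assume $\sigma>0$.

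Let $\ell(y)=(y+\Delta)/\sigma^2$. For $|y|\le M$ we have $y(\sigma^2-1)\le\Delta$, that is, $\ell(y)\ge y$. As $\ell$ is increasing,
$$
\ell(y)\ge\min(y,M)\qquad\text{for }y\ge-M.\tag{S4}
$$

Fix a cell $(a,c]$ with ratio $\rho$, and define
$$
F(u)=\frac{\mathbb P(V\le u)-\mathbb P(V\le a)}{\rho},\qquad F^*(u)=\frac{\mathbb P(V^*\le u)-\mathbb P(V\le a)}{\rho}.
$$
The function $F^*$ has density $p(u)=\int_{(u,\infty)}\ell\,dF$. The coupling gives $F^*(u-\kappa)\le F(u)\le F^*(u+\kappa)$. By (S2), $0\le F(u)\le\Phi(u)-\Phi(a)$ for all $u\ge a$. On the cell, $D=\Phi-\Phi(a)-F$.

Set $a'=\max(a,-M)$, $t_0=a'+3\kappa$ and $t_1=\min(c,M)$. By (S3) and $\phi<0.4$,
$$\Phi(t_0)-\Phi(a)\le1.2\kappa.\tag{S5}$$

*Step 1: the density $p$ is bounded.* For $a'\le s\le u$, inequality (S4) gives
$$
p(u)-p(s)=-\int_{(s,u]}\ell\,dF\le\int_{(a,\infty)}\max(-y,0)\,dF(y)\le\int_{-\infty}^0\Phi(y)\,dy<0.4 .
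$$
The integral of $p$ over $[a'+\kappa,a'+2\kappa]$ is at most $F(t_0)-F(a')\le1.2\kappa$. Averaging over $s$ in this interval shows that $p(u)\le1.6$ for $u\ge a'+2\kappa$. Hence
$$
|F-F^*|\le1.6\kappa\qquad\text{on }[t_0,\infty).\tag{S6}
$$

*Step 2: the ends of the cell.* Let $t\in(a,c]$. If $t\le t_0$, then $D(t)\le1.2\kappa$ by (S5). If $t\ge\max(t_0,M)$, then $D(c)=0$ and (S4) give
$$D(t)\le F(c)-F(t)\le p(t)/M\le3.2\kappa.$$
It remains to treat $t_0<t<t_1$. In that case both $D(t_0)$ and $D(t_1)$ are at most $3.2\kappa$.

*Step 3: a maximum principle.* Choose $\theta\in(0,1)$ with $\Phi(t)=\theta\Phi(t_0)+(1-\theta)\Phi(t_1)$. Define
$$
v(y)=\frac{\min\{\theta(\Phi(y)-\Phi(t_0)),\ (1-\theta)(\Phi(t_1)-\Phi(y))\}}{\phi(y)}\quad\text{on }[t_0,t_1],
$$
and $v=0$ elsewhere. This function is nonnegative and Lipschitz. Moreover, $v'(y)-yv(y)$ equals $\theta$ on $(t_0,t)$ and $-(1-\theta)$ on $(t,t_1)$.

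Put $g(y)=yv(y)$. The zero-bias identity and (S4) give $\int v'\,dF^*=\int\ell v\,dF\ge\int g\,dF$. Subtract $\int g\,dF^*$ and integrate by parts to obtain
$$
F^*(t)-\theta F^*(t_0)-(1-\theta)F^*(t_1)\ge-\int g'\,(F-F^*)\,dy.\tag{S7}
$$

We claim that $\int|g'|\le2$. The function $\Psi(y)=\Phi(y)+y\phi(y)/(1+y^2)$ has derivative $2\phi(y)/(1+y^2)^2>0$. On $(t_0,t)$, the sign of $g'$ is that of $\Psi-\Phi(t_0)$. On $(t,t_1)$, it is that of $\Phi(t_1)-\Psi$. So $g$ increases on a single interval only. Mills' inequality gives $-\theta\le g\le1-\theta$, so its total increase is at most 1. Since $g(t_0)=g(t_1)=0$, the claim follows.

Now (S6) and (S7) yield $F(t)-\theta F(t_0)-(1-\theta)F(t_1)\ge-6.4\kappa$. By the choice of $\theta$,
$$D(t)\le\theta D(t_0)+(1-\theta)D(t_1)+6.4\kappa\le9.6\kappa.\qquad∎$$

### From one dimension to sublattices

**Lemma S2.** Let $\mu,\nu,\lambda$ be product probability measures on $\mathbb R^d$. Suppose $d\mu_j=h_j\,d\nu_j$ with $h_j$ bounded and nonincreasing. Let $A$ satisfy (B2) with $\mu(A),\lambda(A)>0$, and let $C$ be a Borel set with nondecreasing indicator. Then
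$$
\mu(C\mid A)\le\lambda(C\mid A)+\frac r{\lambda(A)}\sum_j\|\nu_j-\lambda_j\| .
$$

*Proof.* We have $\nu(A)>0$. The FKG inequality with $w=\mathbf 1_A$, applied to $\mathbf 1_C$ and $\prod_jh_j$, gives $\mu(C\mid A)\le\nu(C\mid A)=:p$.

The function $f=(1-p)\mathbf 1_{A\cap C}-p\mathbf 1_{A\setminus C}$ satisfies $\int f\,d\nu=0$. Every axis-parallel line meets each of $A\cap C$ and $A\setminus C$ in at most $r$ intervals. Replacing the factor $\nu_j$ by $\lambda_j$ therefore changes the integral of $f$ by at most $r\|\nu_j-\lambda_j\|$. After all $d$ replacements, the integral equals $\lambda(A)\{\lambda(C\mid A)-p\}$. ∎

## S2 Proof of Theorem 1

**Lemma S3.** Consider an adaptive block under (B3), omit its index, and let $\delta\le\tau$.

(i) If $U^\delta$ is not constant, it has a zero-bias version within distance $b$.

(ii) $|\operatorname{Var}U^\tau-\operatorname{Var}U^\delta|\le2b\,(\mathbb EU^\tau-\mathbb EU^\delta)$.

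*Proof.* Up to a constant, $U^\delta=\sum_iw_iZ_i^*$ with $w_i\in[0,b]$.

(i) We follow the method of Goldstein and Reinert (1997). By independence it suffices to treat one stratum. For a single unit, the zero-bias version of $w_iZ_i^*$ is uniform on $[0,w_i]$.

Otherwise let $V=\sum_{i\in E}w_i$, where $E$ is a uniform subset of size $m$ from $n$ units and $0<m<n$. Then
$$V-\mathbb EV=\frac1n\sum_{i\in E,\,k\notin E}(w_i-w_k).$$
Pairing the terms $(i,k)$ and $(k,i)$ gives
$$
\mathbb E[(V-\mathbb EV)f(V)]=\frac{m(n-m)}{n^2(n-1)}\sum_{i<k}(w_i-w_k)^2\,\mathbb Ef'(V_{ik}+\xi_{ik}).
$$
Here $V_{ik}$ is the sum over a uniform subset of size $m-1$ of the other units, and $\xi_{ik}$ is independent and uniform between $w_i$ and $w_k$. Thus $V^*=V_{ik}+\xi_{ik}$, for a pair drawn with probability proportional to $(w_i-w_k)^2$.

To couple $V^*$ with $V$, draw the pair independently of $E$ and delete $i$ and $k$ from $E$. If necessary, add or remove one uniformly chosen other unit $l$ to reach size $m-1$. By symmetry the resulting set is uniform. There are three cases:

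- if $E$ contains exactly one of the pair, say $i$, then $V^*-V=\xi_{ik}-w_i$;
- if it contains neither, then $V^*-V=\xi_{ik}-w_l$;
- if it contains both, then $V^*-V=w_l-(w_i+w_k-\xi_{ik})$.

Each expression is a difference of two numbers in $[0,b]$.

(ii) We have $U^\tau-U^\delta=\sum_ie_i\chi_i$, where $e_i\ge0$ and $\chi_i=\mathbf 1\{Z_i^*\ne Z_i\}$. Let $V$ be either $U^\tau$ or $U^\delta$. Its conditional laws given $Z_i^*=1$ and $Z_i^*=0$ can be coupled by one flip or one exchange, so their means differ by at most $b$. Hence $|\operatorname{Cov}(\chi_i,V)|\le b\,\mathbb E\chi_i$. Insert this into
$$\operatorname{Var}U^\tau-\operatorname{Var}U^\delta=\sum_ie_i\operatorname{Cov}(\chi_i,U^\tau+U^\delta).\qquad∎$$

*Proof of Theorem 1.* Only the upper bound in (3) needs proof. It is trivial if some $\kappa_j>1/10$, so assume otherwise. Fix $\delta\le\tau$. Let $\mu_j$ and $\lambda_j$ be the laws of $U_j^\delta$ and $U_j^\tau$, and put $C=\{u:T(u)\ge T_{\rm obs}\}$.

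For a hold-out block, $U_j^\delta\le U_j^\tau$. Replacing $\mu_j$ by $\lambda_j$ can thus only increase $\mu(C\mid A)$. Make this replacement and take $\nu_j=\lambda_j$.

For an adaptive block, standardize by the mean and variance of $\lambda_j$. By Lemma S3, $\mu_j$ satisfies the hypotheses of Lemma S1 with $\kappa=\kappa_j$, and (S1) applies to $\lambda_j$. The pooled law $\nu_j$ therefore satisfies
$$\|\nu_j-\lambda_j\|\le(9.6+4.06)\kappa_j\le14\kappa_j.$$

Lemma S2 now gives $P_{\rm sel}(\delta)\le P_{\rm sel}(\tau)+\varepsilon(\tau)$, which proves (3). Error control follows from Proposition 1. ∎

## S3 Proof of Theorem 2

Call a unit *harmed* if $Y_i(1)=0$ and $Y_i(0)=1$. Under $\mathrm H_{\le0}$, all other units in $I$ are unaffected. Condition additionally on the observed outcome vector $y$. The law of $Z$ is then proportional to
$$Q(z)\,w_y(N)\,\mathbf 1\{Y(z)=y\}.$$
The last event says that harmed units with $y_i=1$ are controls and harmed units with $y_i=0$ are treated.

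Under $Q$ with $y$ fixed, the counts $N_j$ are independent. Let $m_j$ be the number treated in block $j$. Given $N$, the treated successes and the treated failures are independent uniform subsets of sizes $N_j$ and $m_j-N_j$. A larger $N_j$ makes the first subset less likely to avoid the harmed successes, and the second less likely to contain the harmed failures. So $Q(Y(Z^*)=y\mid N)$ is nonincreasing in $N$.

By the FKG inequality, every upper tail probability of $T$ under its true conditional law is at most the corresponding probability under the law proportional to $Q\,w_y$. The latter law defines $P_{\rm sel}(0)$. Hence the test has level $\alpha$ given $y$, and averaging over $y$ finishes the proof. ∎

## S4 Proof of Theorem 3

It suffices to show that $\limsup\{P_{\rm sel}(\delta)-P_{\rm sel}(\tau)\}\le0$ for every sequence $\delta\le\tau$. We may pass to subsequences.

**A dichotomy.** For a law $\mu$ and $\eta>0$, define
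$$
\Lambda_\mu(M,\eta)=\sup_{t\ge M}\frac{\mu(t+\eta,\infty)}{\mu(t,\infty)},\qquad 0/0:=0 .
$$
Call a sequence of laws *steep* if $\Lambda(M,\eta)\to0$ for all $M$ and $\eta$. Call it *light* if $\lim_{M\to\infty}\limsup_n\Lambda(M,\eta)=0$ for all $\eta$. A steep sequence is light, and its mass escapes to $-\infty$.

Let $\mu$ be the law of $U_j^\delta$. Apply the logarithmic Sobolev inequality to
$$f=\min\{1,\ (2/\eta)(U_j^\delta-t-\eta/2)_+\}.$$
An exchange changes $f$ by $O(n^{-1/2}/\eta)$. For large $n$, it does so only if $U_j^\delta>t$. Jensen's inequality gives $\operatorname{Ent}(f^2)\ge\mathbb Ef^2\log\{1/Q(f>0)\}$. Consequently
$$
\Lambda_\mu(M,\eta)\le\frac{C\eta^{-2}}{\log\{1/\mu(M,\infty)\}}.\tag{S8}
$$

By (C2), Lemma S3(i) and (S1), along a subsequence $U_j^\delta$ either diverges in probability or has a possibly degenerate normal limit. Let $N(m_j,\sigma_j^2)$ be the limit in (C1). The last part of (C2) excludes divergence to $+\infty$ and makes any limit stochastically smaller than $N(m_j,\sigma_j^2)$. Stochastically ordered normal laws have equal variances. With (S8), this leaves two possibilities for each block:

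1. its law is steep;
2. its law is light and converges to $N(m_j',\sigma_j^2)$ with $m_j'\le m_j$.

**Case (a).** Standardize so that $m_j=0$ and $\sigma_j=1$, and apply the pooling construction. By Lemma S2 and (C1), it suffices to prove $\sup D\to0$. For $t$ in a cell $J=(a,c]$,
$$
D(t)=\gamma(J)\big\{\mu((t,c]\mid J)-\gamma((t,c]\mid J)\big\}\le\gamma(a,t].
$$
Fix $\eta\in(0,1)$. We need only consider points with $\gamma(a,t]>\eta$. These satisfy $t>\Phi^{-1}(\eta)$ and $t-a>\eta$.

Under possibility 1,
$$D(t)\le\frac{\mu(t,\infty)}{\mu(a,\infty)}\le\Lambda_\mu(\Phi^{-1}(\eta)-\eta,\eta)\to0.$$

Under possibility 2, $\mu$ converges uniformly on intervals. Its limit gives mass bounded away from zero to all intervals with $\gamma(J)>\eta$. The limit also has a nonincreasing density with respect to $\gamma$. So the expression in braces is at most $o(1)$, uniformly.

In both cases $\limsup_n\sup D\le\eta$, and $\eta$ was arbitrary.

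**Case (b).** For independent $V$ and $V'$, splitting according to whether $V\le M+\eta$ gives
$$
\Lambda_{V+V'}(M+M'+\eta,\eta)\le\Lambda_V(M,\eta)+\Lambda_{V'}(M',\eta).
$$
So a convolution of light sequences is light, and it is steep if one factor is steep.

Conditioning on an interval with left endpoint $a$ does not increase $\Lambda(M,\eta)$ for $M\ge a$. It therefore preserves lightness. It leaves a steep sequence steep if $a=-\infty$, and otherwise makes it converge to the point mass at $a$.

Let $\rho_{n,k}$ be the law of $U_1^\delta+\dots+U_k^\delta$ given the first $k$ constraints. Let $\zeta_k$ be the corresponding limit law under $\tau$. It is log-concave, since Gaussian convolution and restriction to intervals preserve log-concavity.

We claim that $\rho_{n,k}$ is either steep, or light with a limit $\rho_k$ below $\zeta_k$ in likelihood ratio order. By this we mean that $d\rho_k/d\zeta_k$ is nonincreasing, or that $\rho_k$ is the point mass at the left endpoint of the support of $\zeta_k$.

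Start the induction from point masses at zero. If $\rho_{n,k-1}$ or the law of block $k$ is steep, the preceding two paragraphs prove the claim. Otherwise, in likelihood ratio order,
$$
\rho_{k-1}*N(m_k',\sigma_k^2)\;\le\;\zeta_{k-1}*N(m_k',\sigma_k^2)\;\le\;\zeta_{k-1}*N(m_k,\sigma_k^2).
$$
The first inequality holds because the Gaussian kernel has a monotone likelihood ratio. The second compares two translates of a log-concave density. All three densities are positive, so restriction to $J_k$ preserves both the convergence and the order. This proves the claim.

For $k=d$, the claim and the continuity of $\zeta_d$ give
$$\limsup_n\ \sup_t\{\rho_{n,d}[t,\infty)-\zeta_d[t,\infty)\}\le0.$$
The conditional tail probabilities under $\tau$ converge uniformly to those of $\zeta_d$, which proves (b). ∎

**Verification of (C2).** The Wilcoxon statistic is
$$n^{-3/2}\sum_{i,k}z_i(1-z_k)\operatorname{sgn}(y_i-y_k).$$
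It satisfies $U^\delta\le U^\tau$. For every $\delta$ it is a quadratic polynomial in $Z^*$ whose pair coefficients are $O(n^{-3/2})$, which gives the exchange bound. Expand it in $\xi_i=Z_i^*-\mathbb EZ_i^*$. The linear slopes are $O(n^{-1/2})$. Since $\sum_i\xi_i=0$, exchangeability gives $\mathbb E\xi_1^2\xi_2\xi_3=O(n^{-1})$ and $\mathbb E\xi_1\xi_2\xi_3\xi_4=O(n^{-2})$. The quadratic part therefore has second moment $O(n^{-1})$.

The studentized statistic is $\sqrt n(\bar Y_1-\bar Y_0)/(\hat\sigma_1^2+\hat\sigma_0^2+c)^{1/2}$, with $c>0$ and outcomes clipped to a fixed interval. It is $\sqrt n$ times a smooth function of four bounded sample moments, so Taylor's theorem gives the first two parts of (C2). Its numerators satisfy $V^\delta\le V^\tau$, and $V^\tau=O_Q(1)$ by (C1). Its denominators are bounded above and away from zero. They differ by $O(n^{-1/2})(V^\tau-V^\delta)$, because all outcomes within an arm move in the same direction. Hence, for constants $c_1,c_2>0$,
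$$U^\delta-U^\tau\le(V^\tau-V^\delta)\big(-c_1+c_2|V^\tau|/\sqrt n\big).$$
The right-hand side is nonpositive with probability tending to one.

## S5 Proof of Theorem 4

**(a)** Assign an even number $n\ge4$ of units by fair coins. Let $Y_i(1)=1$ and $Y_i(0)=1+1/(2n)$, and call this effect vector $\delta^\circ$. Take $T=U=\sum_iz_iy_i$, with outcomes clipped to $[0,2]$. Then $b=2$, and $\kappa_1(0)$ is of order $n^{-1/2}$ and at most $4/\sqrt n$. Let $A=(n/2,c+1)$ for an integer $c$ with $n/2<c<n$.

The true value of $U$ is the number $N$ of treated units. Put
$$p_0=\mathbb P(n/2<N\le c),\qquad m=\mathbb P(N=n/2)\ge(2n)^{-1/2}.$$
Under imputation with $\tau=0$, the statistic equals $N^*+N'/(2n)$. Here $N^*$ is the number treated by $Z^*$, and $N'$ counts the observed controls among them. This value lies in $A$ exactly when $n/2<N^*\le c$, or when $N^*=n/2$ and $N'\ge1$.

Every selected dataset contains a control. Hence $p_0+m/2\le\pi(0)\le p_0+m$, and varying $c$ gives the stated range of $\pi(0)$. The assignments with $N^*=n/2$ never reach $T_{\rm obs}$, so
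$$P_{\rm sel}(0)=P_{\rm sel}(\delta^\circ)\,p_0/\pi(0).$$

When $N=n/2+1$, we have $P_{\rm sel}(\delta^\circ)=1$. Then
$$P_{\rm bd}(0)-P_{\rm sel}(0)\ge\frac m{2\pi(0)}\ge\frac{\kappa_1(0)}{12\,\pi(0)}.$$
Finally, let $u$ be any attainable value of $P_{\rm sel}(\delta^\circ)$. At level $\alpha=u/\{1+m/(2p_0)\}$, the uncorrected test has selective error at least $u>\alpha$.

**(b)** Let $\Pi$ be the Euclidean projection onto $A$. We first find $m\le m'$ and a coordinate $k$ with $(\Pi m)_k>(\Pi m')_k$. The link between sublattices and order-preserving projections is known (Nishimura and Ok, 2012), and we include the short argument.

Suppose $u,u'\in A$ but $m=u\wedge u'\notin A$. If $\Pi m\le m$, then
$$\langle m-\Pi m,\ u-\Pi m\rangle\ge|m-\Pi m|^2>0,$$
which contradicts the characterization of the projection. So $(\Pi m)_k>m_k$ for some $k$. Let $m'$ be whichever of $u,u'$ has $k$-th coordinate $m_k$. The case $u\vee u'\notin A$ is symmetric.

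Fix $t$ strictly between $(\Pi m')_k$ and $(\Pi m)_k$. The set $A$ is the closure of its interior, so $N(x,\sigma^2\mathrm{Id})$ conditioned on $A$ concentrates at $\Pi x$ as $\sigma\to0$. Choose $\sigma<1/2$ so that the conditional probability of $\{u_k\ge t\}$ is below $\alpha$ for $x=m'$ and above $1-\eta$ for $x=m$.

Take $d$ blocks of even size $n$, each completely randomized with equal arms. In block $j$, let $Y_i(0)=\pm\sigma$ in equal numbers, and set
$$
Y_i(1)=Y_i(0)+\frac{2(m_j-m_j')}{\sqrt n},\qquad U_j=m_j'+\frac1{\sqrt n}\sum_{i\in B_j}(2z_i-1)y_i,
$$
with outcomes clipped to $[-1,1]$. Let $S=\mathbf 1\{U\in A\}$ and $T=U_k$. Then (B1), (B3) and $\mathrm H_{\le0}$ hold, with $b_j=4/\sqrt n$.

By (S1), the true law of $U$ tends to $N(m,\sigma^2\mathrm{Id})$. Its imputed law at $\tau=0$ tends to $N(m',\sigma^2\mathrm{Id})$, uniformly in the observed assignment. So $\pi(0)$ is bounded away from zero, and for large $n$ the test rejects whenever $U_k\ge t$. The conditional probability of this event has a limit above $1-\eta$.

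**(c)** Fix any first-stage data $(z,y)$ that lead to continuation, and any second-stage potential outcomes satisfying the null. Complete the first-stage data with the constant effect $-M$.

Any other first-stage assignment $z'$ treats a former control, with outcome $y_i-M$. It also moves a formerly treated unit to control, with outcome $y_k+M$. Every term of the interim statistic is nonincreasing in $M$, and at least one tends to $-\infty$ because $\psi$ is unbounded. For large $M$, the assignment $z$ is therefore the only one that leads to continuation.

These potential outcomes satisfy $\mathrm H_{\le0}$. Validity given continuation thus forces the rejection probability at $(z,y)$, taken over the second stage and any auxiliary randomization, to be at most $\alpha$. Since $(z,y)$ and the second-stage potential outcomes were arbitrary, the claim follows. ∎
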